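\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\n}{\nonumber}

\begin{document}

\title{An exact and attainable medium-noise limit for Coherent Anti-Stokes Raman Spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact relation between the signal and the noise of the medium in Coherent Anti-Stokes Raman Spectroscopy (CARS) and related methods. It implies that the strength of a Raman line cannot be measured with a relative variance below $1/\cN$, where $\cN$ is the number of transitions that the resonant golden rule would assign to the fields at the molecules. The bound holds for all quantum states of light, all measurements and arbitrary feedback. It holds at any pulse duration, detuning, temperature, optical depth and saturation, including regimes where the golden rule fails. We show that the bound is sharp for every smooth real pump--Stokes envelope, however short, and we give the probe pulse that approaches it. The medium therefore sets the ultimate limit even for interactions much faster than its decoherence. No adiabatic elimination or linearization enters the proof of the bound.
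\end{abstract}
\maketitle

\section{Introduction}

Coherent Raman methods identify molecules by driving a vibration with two optical fields and observing its effect on light. In CARS a third field scatters off the vibration into a new frequency. In the femtosecond variant, FAST CARS, a large coherence is prepared and read out before it decays \cite{fast}.

Das, Agarwal, Golubev and Scully \cite{DAGS} asked which quantum noise limits such measurements. They treated three classical inputs and a weakly excited medium with linearized Langevin equations. For short interactions they found a common expression for the medium noise in several geometries, and concluded that photon shot noise dominates it.

Photon noise can be reduced by changing the light \cite{Caves}. Squeezing has been used in stimulated Raman microscopy \cite{Casacio} and proposed for CARS \cite{Michael,Bergman}. Quantum precision limits have been computed for particular probes in stimulated Raman scattering \cite{Schlawin} and CARS imaging \cite{Sorelli}. In these theories the molecules are eliminated and act on the light as a fixed channel.

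When that channel is a memoryless Lindblad process, the optimum over all probes and controls is known: the relative variance of its rate is at least the inverse of the mean number of jumps \cite{Sekatski,Gardner,Brady}. This is the closest earlier result to ours. It requires the medium to relax faster than the light changes, so it excludes femtosecond pulses, saturation and strong coupling. If the molecules are kept in the dynamics, the general bounds for adaptive Markovian metrology \cite{DCS,Zhou,Wan} allow the information to grow quadratically in time, because the Raman interaction lies outside the span of the noise operators. Bounds for noise with memory have been evaluated numerically for small systems \cite{Kurdzialek,ADas}. Results for a two-level absorber concern particular pulses or negligible damping \cite{Albarelli}, or describe saturation by an effective loss \cite{Biele}.

Our goal is a limit that is valid for all states of light and keeps the full molecular dynamics. For any measured quantity $X$ we prove
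\begin{equation}
\delta X^2\ \ge\ \delta X^2_{\rm med}\ \ge\ \frac1{\cN}\left(\frac{\partial\av X}{\partial\ln\chi}\right)^2 .
\label{intro}
\end{equation}
Here $\chi$ is the strength of the line, $\delta X^2_{\rm med}$ is the variance injected by molecular decay and dephasing, and $\cN$ is given by Eq.~(\ref{Nj}). The constant cannot be improved at any pulse duration.

Sections II and III define the model and separate the sources of noise. Section IV proves Eq.~(\ref{intro}). Section V shows that pulsed CARS approaches it, and Sec.~VI treats continuous waves. Section VII gives numerical estimates, a bound for the concentration, and a comparison with shot noise.

\section{Nonlinear Interaction}

Molecule $j=1,\dots,N$ has a lower level $|c\rangle$, an upper level $|b\rangle$ and a lowering operator $\sigma_j=|c\rangle\langle b|$. We write $\sigma_x=\sigma+\sigma^\dagger$, $\sigma_y=i(\sigma-\sigma^\dagger)$ and $\sigma_z=[\sigma^\dagger,\sigma]$. With $\hbar=1$, the Raman interaction is
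\begin{equation}
H_j(t)=A_j(t)\,\sigma_j^\dagger+A_j^\dagger(t)\,\sigma_j .
\label{H}
\end{equation}
For the four modes of Ref.~\cite{DAGS},
\begin{equation}
A_j=R_{12}\,a_1a_2^\dagger+R_{43}\,a_3^\dagger a_4 ,
\label{A4}
\end{equation}
with pump, Stokes, probe and anti-Stokes operators $a_1,\dots,a_4$. We allow $A_j(t)$ to be any operator of the light. It may contain many modes evaluated at the position of the molecule, which covers propagation and other coherent Raman schemes.

To vary the Raman strength we replace $A_j$ by $\sqrt{\chi_j}A_j$ and differentiate at $\chi_j=1$. We write $\partial_j=\partial/\partial\ln\chi_j$. A common change $\chi$ of the cross section, and hence of the resonant susceptibility, is described by $\partial=\sum_j\partial_j$.

Each molecule has its own Markovian reservoir, with Lindblad operators
\begin{equation}
L=\sqrt{\Gamma_\downarrow}\,\sigma_j,\quad \sqrt{\Gamma_\uparrow}\,\sigma_j^\dagger,\quad \sqrt{2\Gamma_\phi}\,\sigma_j^\dagger\sigma_j .
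\label{L}
\end{equation}
The coherence decays at the rate $\Gamma=\frac12(\Gamma_\downarrow+\Gamma_\uparrow)+\Gamma_\phi>0$. All rates may depend on $j$. At zero temperature $\Gamma_\uparrow=0$ and we write $\Gamma_\downarrow=\Gamma_b$.

We make three assumptions.
\begin{enumerate}
\item At $t=0$ each molecule is in equilibrium with its reservoir and uncorrelated with everything else.
\item The molecules feel only their reservoirs, the interaction (\ref{H}), and arbitrary detunings $\Delta_j(t)\sigma_j^\dagger\sigma_j$.
\item Only the light is controlled and measured. Its initial state and its controls do not depend on the unknown $\chi_j$.
\end{enumerate}
The term ``light'' includes ancillas and registers that store measurement results. Its own evolution is arbitrary. Cavities, loss, the nonresonant background, intermediate measurements and feedback are therefore all included.

In the proof the light has finitely many modes with truncated photon numbers. No constant depends on the truncation, so the bound survives its removal whenever the quantities in it converge.

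\section{Equations of motion and noise}

The Heisenberg-picture generator is
\begin{align}
\cL_tY&=i\sum_j[H_j+\Delta_j\sigma_j^\dagger\sigma_j,Y]+\sum_j\cD_jY+\mathcal C_tY,\n\\
\cD_jY&=\sum_L\left(L^\dagger YL-\tfrac12\{L^\dagger L,Y\}\right),
\label{gen}
\end{align}
where $\mathcal C_t$ is any Lindblad generator acting on the light alone. The diffusion coefficients of the associated Langevin forces follow from the Einstein relation \cite{Lax,Lindblad}. For Hermitian $Y$ and $Z$, direct expansion gives
\begin{align}
Q_j(Y,Z)&\equiv\cD_j(YZ)-(\cD_jY)Z-Y(\cD_jZ)\n\\
&=\sum_L[L,Y]^\dagger[L,Z].
\label{Q}
\end{align}
In particular $Q_j(Y,Y)\ge0$.

Let $X$ be an observable of the light, measured at time $T$. Propagate it backward:
\begin{equation}
-\partial_tX_t=\cL_tX_t,\qquad X_T=X .
\label{back}
\end{equation}
Brackets around an operator labeled by $t$ denote its mean in the joint state of light and molecules at that time. For any $Y_t$,
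\begin{equation}
\frac d{dt}\av{Y_t}=\av{\cL_tY_t+\partial_tY_t},
\label{dY}
\end{equation}
so $\av{X_t}=\av X$ is constant.

Now apply Eq.~(\ref{dY}) to $X_t^2$. The Hamiltonian terms cancel, and each dissipator leaves its diffusion coefficient. Integration gives the variance
\begin{align}
\delta X^2&=\delta X^2_{\rm in}+\delta X^2_{\rm opt}+\delta X^2_{\rm med},\label{budget}\\
\delta X^2_{\rm med}&=\sum_j\delta X_j^2,\quad
\delta X_j^2=\int_0^T\!dt\,\av{Q_j(X_t,X_t)} .\n
\end{align}
Here $\delta X^2_{\rm in}$ is the variance of $X_0$ in the initial state, and $\delta X^2_{\rm opt}$ is the contribution of $\mathcal C_t$. All three terms are nonnegative. We call the last one the medium noise.

The signal is the response of $\av X$ to the Raman strength. Since $\partial_jH_j=H_j/2$, differentiating the propagator gives
\begin{equation}
\partial_j\av X=\frac12\int_0^T\!dt\,\av{i[H_j,X_t]} .
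\label{resp}
\end{equation}
This is exact, because $X_t$ and the state evolve with the full interaction.

\section{Exact relation between signal and noise}

\subsection{the signal as a noise correlation}

We use two properties of the molecular damping. First, $\cD_j\sigma_j=-\Gamma\sigma_j$, and $\cD_j$ does not act on the light. Hence
\begin{equation}
\cD_jH_j=-\Gamma H_j .
\label{eig}
\end{equation}
Second, $\cD_j$ commutes with every part of $\cL_t$ except $i[H_j,\cdot\,]$. The detuning of molecule $j$ only changes the phases of the operators (\ref{L}). Apart from $\cD_j$ itself, all remaining parts act on the light and on other molecules.

Apply Eq.~(\ref{dY}) to $\cD_jX_t$. By the second property,
\begin{align}
\frac d{dt}\av{\cD_jX_t}&=\av{\cL_t\cD_jX_t-\cD_j\cL_tX_t}\n\\
&=\av{i[H_j,\cD_jX_t]-i\cD_j[H_j,X_t]} .
\end{align}
Equation (\ref{Q}) gives
\begin{align}
\cD_j[H_j,X_t]={}&[\cD_jH_j,X_t]+[H_j,\cD_jX_t]\n\\
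&+Q_j(H_j,X_t)-Q_j(X_t,H_j),
\end{align}
and the last two operators are adjoints of each other. With Eq.~(\ref{eig}) we obtain
\begin{equation}
\frac d{dt}\av{\cD_jX_t}=\Gamma\av{i[H_j,X_t]}+2\,{\rm Im}\av{Q_j(H_j,X_t)} .
\label{key}
\end{equation}

The quantity $\av{\cD_jX_t}$ vanishes at both ends of the experiment. At $t=T$ it vanishes because $X$ acts only on the light. At $t=0$ it vanishes because the initial state is stationary under the damping of molecule $j$. Integrating Eq.~(\ref{key}) and using Eq.~(\ref{resp}), we find
\begin{equation}
\boxed{\ \Gamma\,\partial_j\av X=-{\rm Im}\int_0^T\!dt\,\av{Q_j(H_j,X_t)} .\ }
\label{identity}
\end{equation}
The signal of each molecule is thus a correlation between two noises produced by its reservoir: the noise in the interaction energy and the noise in the measured quantity.

Instantaneous operations on the light change nothing. Such an operation acts on $X_t$ as a unital completely positive map $\Lambda$ that commutes with $\cD_j$. It leaves $\av{X_t}$ and $\av{\cD_jX_t}$ continuous, and it adds $\av{\Lambda(X_t^2)-(\Lambda X_t)^2}\ge0$ to $\delta X^2_{\rm opt}$.

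\subsection{the bound}

By Eq.~(\ref{Q}), $\int dt\av{Q_j(\cdot,\cdot)}$ is a positive semidefinite form. The Cauchy--Schwarz inequality applied to Eq.~(\ref{identity}) gives
\begin{equation}
(\partial_j\av X)^2\le\cN_j\,\delta X_j^2,
\label{single}
\end{equation}
where $\cN_j=\Gamma^{-2}\int_0^Tdt\av{Q_j(H_j,H_j)}$. Appendix A evaluates this as
\begin{equation}
\cN_j=\frac2\Gamma\int_0^T\!dt\,\av{(1-p_j)A_j^\dagger A_j+p_jA_jA_j^\dagger},
\label{Nj}
\end{equation}
with the molecular operator
\begin{equation}
p_j=\frac{\Gamma_\uparrow+2\Gamma_\phi\sigma_j^\dagger\sigma_j}{2\Gamma},\qquad0\le p_j\le1 .
\end{equation}

A second use of Cauchy--Schwarz, now over the molecules, gives for any real weights $c_j$
\begin{equation}
\Big(\sum_jc_j\partial_j\av X\Big)^2\le\Big(\sum_jc_j^2\cN_j\Big)\,\delta X^2_{\rm med}.
\label{weights}
\end{equation}
Setting $c_j=1$ and $\cN=\sum_j\cN_j$ proves Eq.~(\ref{intro}).

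The quantum Fisher information for $\ln\chi$ is the maximum over $X$ of
\begin{equation}
F_X=(\partial\av X)^2/\delta X^2 ,
\end{equation}
and its inverse bounds the variance of every locally unbiased estimate \cite{BC}. Therefore
\begin{equation}
\boxed{\ F_X\le\cN,\qquad (\delta\chi/\chi)^2\ge1/\cN\ }
\label{main}
\end{equation}
for every experiment satisfying the assumptions of Sec.~II.

Other choices of $c_j$ select one species in a mixture or one pixel of an image. The bounds also hold for random positions, orientations and classical frequency fluctuations whose distribution does not depend on the parameter. One applies Eq.~(\ref{weights}) to each realization and uses Cauchy--Schwarz in the average. The mean of the conditional variances is at most the total variance, so only $\sum_jc_j^2\cN_j$ needs to be replaced by its mean.

Cauchy--Schwarz inequalities between response and fluctuations are familiar for classical stochastic processes \cite{Dechant,Vu}, and Eqs.~(\ref{Q})--(\ref{resp}) are standard. The new step is Eq.~(\ref{identity}). It expresses the response to a coherent coupling with a quantum field entirely through reservoir noise.

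\subsection{meaning of $\cN$}

In equilibrium $\av{p_j}$ is the population of the upper level. Equation (\ref{Nj}) is then the number of upward and downward transitions given by the golden rule at line center. For classical fields it is $(2/\Gamma)\int|A_j|^2dt$ at any excitation. In general $\cN$ measures the exposure of the sample, and it can greatly exceed the number of transitions that actually occur.

The fields in Eq.~(\ref{Nj}) are those at the molecules, including the generated light. The exposure can also be bounded in advance. In the four-mode model (\ref{A4}), suppose $n_1+n_2\le n_{12}$ and $n_3+n_4\le n_{34}$; the interaction conserves both sums. Since $n_1(n_2+1)\le(n_{12}+1)^2/4$, and similarly for the other products,
\begin{equation}
\cN\le\frac{NT}{2\Gamma}\Big[|R_{12}|(n_{12}+1)+|R_{43}|(n_{34}+1)\Big]^2 .
\end{equation}
At bounded photon numbers, no entanglement or error correction on the light gives information growing faster than $NT$.

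The constant in Eq.~(\ref{main}) is optimal for every $N$. At zero temperature and on resonance, take one pump photon with all other modes empty, and count Stokes photons. To lowest order in $R_{12}$, $F_X$ equals the scattering probability $2N|R_{12}|^2(\Gamma T-1+e^{-\Gamma T})/\Gamma^2$. This approaches $\cN$ for $\Gamma T\gg1$. We next show that the bound is also sharp for bright pulses of any duration.

\section{Pulsed Inputs}

\subsection{pulses: a squeezed anti-Stokes input}

Consider identical molecules at zero temperature and on resonance. Let the three driving fields be classical and let the anti-Stokes mode be lossless. Then
\begin{equation}
A=f(t)+\epsilon\,m(t)\,a_4 ,
\end{equation}
where $f=R_{12}\alpha_1\alpha_2^*$ and $\epsilon m=R_{43}\alpha_3^*$ are smooth and real. The pump--Stokes envelope $f$ is given, is not identically zero, and vanishes at $t=0$ and $t=T$. We are free to design the probe shape $m$.

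Introduce the conjugate quadratures
\begin{equation}
X=\frac{a_4+a_4^\dagger}\epsilon,\qquad P=\frac{\epsilon(a_4-a_4^\dagger)}{2i},
\end{equation}
so that $A=f+imP+\epsilon^2mX/2$. Prepare the mode in a squeezed vacuum with
\begin{equation}
\av{X^2}=\frac{e^{-2r}}{\epsilon^2}=\frac1{4s^2},\qquad\av{P^2}=s^2,
\end{equation}
and measure $X$ at time $T$ by homodyne detection. In the weak-probe limit $\epsilon\to0$ at fixed $s$ and $N$,
\begin{equation}
H_j=\sqrt\chi\,\big(f\sigma_{x,j}-mP\sigma_{y,j}\big).
\label{qnd}
\end{equation}
This Hamiltonian is again of the form (\ref{H}), with
\begin{equation}
\cN=\frac{2N}\Gamma\int(f^2+m^2s^2)\,dt .
\label{Np}
\end{equation}

The model (\ref{qnd}) is solvable at any saturation. The quadrature $P$ is conserved, and for given $P$ the molecules are independent. Since $i[H_j,X]=-\sqrt\chi\,m\sigma_{y,j}$, Eq.~(\ref{back}) is solved by $X_t=X-\sum_jO_{t,j}(P)$, where
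\begin{equation}
-\partial_tO_t=\cL_PO_t+\sqrt\chi\,m\sigma_y,\qquad O_T=0 .
\label{O}
\end{equation}
Here $\cL_P$ is the generator for one molecule at fixed $P$. Define
\begin{align}
\mu(P)&=\langle c|O_0|c\rangle=\sqrt\chi\int m\av{\sigma_y}\,dt,\n\\
V(P)&=\langle c|O_0^2|c\rangle-\mu^2+\int\av{Q(O_t,O_t)}\,dt .
\end{align}
Using an overbar for the Gaussian average over $P$, Eq.~(\ref{budget}) becomes
\begin{equation}
\av X=-N\overline\mu,\quad
\delta X^2=\frac1{4s^2}+N^2\big(\overline{\mu^2}-\overline\mu^2\big)+N\overline V .
\label{varp}
\end{equation}
The second term is the back-action of the antisqueezed quadrature. Appendix B shows that it is $O(N^2s^4)$. Choosing $s^2=N^{-2/3}$ makes the first two terms $O(N^{2/3})$, so
\begin{equation}
F_X=N\frac{[\partial\mu(0)]^2}{V(0)}\big[1+O(N^{-1/3})\big].
\label{Fp}
\end{equation}
The term $m^2s^2$ in Eq.~(\ref{Np}) is negligible in the same limit.

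\subsection{pulses: the matched probe}

At $P=0$ and $\chi=1$, the means $y=\av{\sigma_y}$ and $z=\av{\sigma_z}$ obey
\begin{equation}
\dot y=-\Gamma y-2fz,\qquad\dot z=2fy-\Gamma_b(1+z),
\label{bloch}
\end{equation}
with $y(0)=0$ and $z(0)=-1$. Equation (\ref{O}) has the solution $O_t=u\sigma_y+w\sigma_z$ plus a multiple of the identity, where $u(T)=w(T)=0$ and
\begin{equation}
\dot w=\Gamma_bw+2fu,\qquad m=\Gamma u-\dot u-2fw .
\label{uw}
\end{equation}
We may choose any smooth $u$ with $u(T)=0$ and read off $w$ and the probe $m$ from these equations.

Integration by parts gives $\int my\,dt=-2\int f(zu+yw)\,dt$. Combining the explicit factor $\sqrt\chi$ in $\mu$ with the response (\ref{resp}), we get
\begin{align}
\partial\mu&=\frac12\int\big(my-2fzu+2fyw\big)dt\n\\
&=-2\int fzu\,dt .
\label{dmu}
\end{align}
The diffusion coefficients of Appendix A give
\begin{equation}
V=u(0)^2+2\int\big\{\Gamma u^2+\Gamma_b[w^2(1+z)+uwy]\big\}dt .
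\label{V}
\end{equation}
Now choose $u=-fz$. Equations (\ref{Np}) and (\ref{Fp}) yield, as $N\to\infty$,
\begin{equation}
\frac{F_X}\cN\to\frac{\int f^2z^2dt}{\int f^2dt}\cdot\frac1{1+\vartheta},
\label{ratio}
\end{equation}
where
\begin{equation}
\vartheta=\frac{\Gamma_b}\Gamma\,\frac{\int[w^2(1+z)+uwy]\,dt}{\int f^2z^2dt}.
\end{equation}

Replace $f$ by $\kappa f$ and let $\kappa$ become small. Then $u$ and $y$ are $O(\kappa)$, while $1+z$ and $w$ are $O(\kappa^2)$. The ratio (\ref{ratio}) is $1-O(\kappa^2)$. \emph{The bound (\ref{main}) is therefore sharp for every envelope shape, every duration and every ratio $\Gamma_b/\Gamma$.} In this limit the optimal probe is
\begin{equation}
m(t)=\Gamma f(t)-\dot f(t).
\label{matched}
\end{equation}

Equation (\ref{ratio}) also covers the large coherence sought in FAST CARS. For $\Gamma_b\ll\Gamma$ we have $\vartheta\to0$. A flat pulse much shorter than $\Gamma^{-1}$ with area $2\int f\,dt=\pi/2$ has $z=-\cos2ft$ and ends at maximal coherence. It gives $F_X=\cN/2$.

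\subsection{pulses: sequential probing}

To avoid the nonresonant background, the probe should be off while the pump and Stokes fields are on. For weak excitation and a flat pulse on $0<t<\tau$, Eq.~(\ref{uw}) then requires $u=e^{\Gamma t}$ in that interval, up to a constant factor.

With one short probe just after the pulse, Eqs.~(\ref{dmu}) and (\ref{V}) give
\begin{equation}
\frac{F_X}\cN=\frac{2(1-e^{-\Gamma\tau})^2}{\Gamma\tau}\simeq2\Gamma\tau\qquad(\Gamma\tau\ll1).
\end{equation}
This is small even with perfect squeezing. The cause is the term $u(0)^2$, which is the initial vacuum fluctuation of the vibration.

A second short probe of opposite sign, just \emph{before} the pulse, lets $u$ start from zero and removes this term. The two probe areas are in the ratio $-1:e^{\Gamma\tau}$, and
\begin{equation}
\frac{F_X}\cN=\frac{\tanh(\Gamma\tau/2)}{\Gamma\tau/2}\simeq1-\frac{(\Gamma\tau)^2}{12}.
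\end{equation}
A strictly sequential experiment thus approaches the bound for short pulses. Measuring the initial fluctuation first is the idea behind conditional spin squeezing and its use in magnetometry \cite{Kuzmich,Wasilewski}. Equation (\ref{main}) shows that here nothing can improve on it.

\section{Continuous Wave (cw) Inputs}

For comparison we evaluate the two cw arrangements of Ref.~\cite{DAGS} in their weak-excitation regime. These are standard linear calculations. Write $A=g(\xi+a_4)$ with $g$ and $\xi$ real, and let $C=Ng^2/\Gamma$, which is proportional to $\chi$. We take $T$ long compared with all relaxation times, and $\xi$ large enough that the squeezed photons add negligibly to $\cN$.

\subsection{cw: cavity}

Let the anti-Stokes mode decay through one mirror at the amplitude rate $\gamma$. At zero frequency its Langevin equation is
\begin{equation}
(\gamma+C)a_4=-C\xi+\sqrt{2\gamma}\,a_{\rm in}+\sqrt{2C}\,b_{\rm in},
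\end{equation}
where $b_{\rm in}$ is the vacuum noise of the molecular reservoirs. The output $a_{\rm out}=\sqrt{2\gamma}\,a_4-a_{\rm in}$ contains a fraction $\eta=4\gamma C/(\gamma+C)^2$ of this noise.

For $X=\int(a_{\rm out}+a_{\rm out}^\dagger)\,dt$ we find
\begin{align}
\delta X^2&=T[(1-\eta)e^{-2r}+\eta],\n\\
(\partial\av X)^2&=\frac{8T^2\xi^2\gamma^3C^2}{(\gamma+C)^4},\quad
\cN=\frac{2CT\xi^2\gamma^2}{(\gamma+C)^2}.
\end{align}
Hence
\begin{equation}
\Big(\frac{\delta\chi}\chi\Big)^2=\frac1\cN\Big[1+\frac{1-\eta}\eta\,e^{-2r}\Big].
\label{cav}
\end{equation}
At $\gamma=C$ the bound is reached without squeezing. This is the Raman counterpart of the known optimality of critical coupling in absorption measurements \cite{Belsley}.

\subsection{cw: free space}

In a sample of length $L$, with light velocity $v$, the amplitude $\xi+a_4$ is attenuated by $e^{-d}$, where $d=CL/v$. The variance has the same form as above with $\eta=1-e^{-2d}$. Setting $\Phi=\xi^2v/L$, we have $\cN=\Phi T\eta$ and $(\partial\av X)^2=4\Phi T^2d^2e^{-2d}$. Thus
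\begin{equation}
\Big(\frac{\delta\chi}\chi\Big)^2=\frac1\cN\,\frac{\sinh^2d}{d^2}\Big[1+\frac{1-\eta}\eta\,e^{-2r}\Big].
\label{free}
\end{equation}
The bound is approached for $e^{-2r}\ll d\ll1$, as in the estimation of optical loss \cite{Monras}.

\section{Discussion of Results and Assumptions}

\subsection{Numerical Estimates}

We use the parameters adopted in Ref.~\cite{DAGS} for a bacterial spore. A density of $4\times10^{26}$~m$^{-3}$ in $2~\mu{\rm m}^3$ gives $N=8\times10^8$. Their couplings at $10^{12}$~W\,m$^{-2}$ give $f\simeq5\times10^8$~s$^{-1}$. With $\Gamma=10^{13}$~s$^{-1}$ and $\tau=100$~fs,
\begin{equation}
\cN=2Nf^2\tau/\Gamma\simeq4
\end{equation}
per pulse. At this exposure, a one percent measurement of the line strength needs at least about 2500 pulses. This remains true if the pulses are entangled with each other or chosen adaptively.

Their photon density, $5\times10^{22}$~m$^{-3}$, gives $C\simeq2\times10^8$~s$^{-1}$. A single pass through $1~\mu$m then has $\eta\sim10^{-6}$, and no practical squeezing would reach the bound. A cavity filled with the medium would reach it at a quality factor of about $10^7$.

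\subsection{Signal and noise for the concentration}

For weak excitation the light sees $N$ and $\chi$ only through their product, so Eq.~(\ref{main}) also limits the relative error in the concentration. For saturated molecules these are different parameters. Equation (\ref{weights}) still gives an exact bound when the couplings share a Gaussian transverse profile.

Suppose a molecule at distance $\ell_j$ from the axis has $A_j$ equal to $e^{-\ell_j^2/\ell_0^2}$ times its value on the axis. Let the exposure of a molecule on the axis be at most $\cN_0$, so that $\cN_j\le e^{-c_j}\cN_0$ with $c_j=2\ell_j^2/\ell_0^2$. Place the molecules uniformly in a disk of area $N/\varrho$, where $\varrho$ is the unknown areal density.

The distribution of $\varrho\ell_j^2$ does not depend on $\varrho$. A change of density is therefore a dilation of the positions, under which $\partial\ln\chi_j/\partial\ln\varrho=c_j$. The mean of $\sum_jc_j^2\cN_j$ is at most
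\begin{equation}
\cN_0\,\frac{\pi\ell_0^2\varrho}2\int_0^\infty c^2e^{-c}\,dc=2\cN_{\rm beam},
\end{equation}
where $\cN_{\rm beam}=\pi\ell_0^2\varrho\,\cN_0/2$ is the total exposure allowed in the beam. For every $N$ and at any saturation,
\begin{equation}
(\delta\varrho/\varrho)^2\ge1/(2\cN_{\rm beam}).
\label{conc}
\end{equation}
This is within a factor of two of the weak-excitation limit. Bounds of a similar character, relating the precision of an atom density to spontaneous emission, were obtained by Hope and Close for nondestructive detection \cite{Hope}.

\subsection{Comparison with Shot Noise}

Reference \cite{DAGS} found the medium noise $\delta n_4^2\simeq8n_4^2(\Gamma-\Gamma_b)/(N\Gamma_b)$ for short interactions, where $n_4$ is the number of signal photons. That quantity is a normally ordered excess over the noise of a coherent state. It omits the vacuum noise entering from the reservoirs, which our definition (\ref{budget}) includes. When $n_4\propto\chi^2$, Eq.~(\ref{intro}) gives
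\begin{equation}
\delta n^2_{4,\rm med}\ge4n_4^2/\cN .
\end{equation}

For weak excitation and the matched probe (\ref{matched}), Eq.~(\ref{varp}) reduces to
\begin{equation}
\Big(\frac{\delta\chi}\chi\Big)^2=\frac{e^{-2r}}{4n_4}+\frac1\cN ,
\label{sum}
\end{equation}
with $n_4=\epsilon^2\av X^2/4$. For small $\eta$, Eqs.~(\ref{cav}) and (\ref{free}) take the same form with $4n_4=\eta\cN$, provided the cavity has $\gamma\gg C$.

With a vacuum input and weak conversion the first term dominates, in agreement with Ref.~\cite{DAGS}. That term can be removed by squeezing or by critical coupling. The second cannot be removed by any optical means. Shorter pulses do not evade it, since at fixed $\int f^2dt$ it is independent of the duration.

Several questions remain open. We have not determined the optimum for a prescribed saturating pulse, where our scheme can fall below $\cN$, nor the best constant in Eq.~(\ref{conc}). The proof does not cover interacting molecules, shared reservoirs, Stark shifts that are operators of the light, or additional calibrated drives acting directly on the vibration. Finally, $\cN$ contains a vacuum term from each mode retained, so the bound is most useful for fields of finite bandwidth.

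\section{Conclusion}

The signal in a coherent Raman experiment is exactly a correlation of the noises produced by molecular damping. As a result, the relative variance of a measured line strength is at least $1/\cN$ for all states of light and all optical control. This extends the limit known for memoryless channels, with the same constant, to ultrashort pulses, strong coupling and saturated media. It also rules out the Heisenberg scaling that general noise criteria leave open.

CARS with a squeezed anti-Stokes input and the probe $\Gamma f-\dot f$ approaches the limit at every pulse duration. For short pulses a sequential version suffices, with one probe before and one after the excitation.

The proof uses only that the molecules start in equilibrium, that damping makes their interaction energy decay at a single rate, and that damping commutes with the rest of the dynamics. It therefore applies equally to infrared absorption, and to other couplings of the form (\ref{H}) between a controlled probe and damped two-level systems.

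\appendix

\section{Diffusion Coefficients}

Dropping the index $j$, the commutators of $H=A\sigma^\dagger+A^\dagger\sigma$ with the Lindblad operators follow from
\begin{align}
[\sigma,H]&=-A\sigma_z,\qquad[\sigma^\dagger,H]=A^\dagger\sigma_z,\n\\
[\sigma^\dagger\sigma,H]&=A\sigma^\dagger-A^\dagger\sigma .
\end{align}
Using $\sigma_z^2=1$ and $\sigma^2=0$ in Eq.~(\ref{Q}),
\begin{align}
Q(H,H)={}&\Gamma_\downarrow A^\dagger A+\Gamma_\uparrow AA^\dagger\n\\
&+2\Gamma_\phi\big(A^\dagger A\,\sigma\sigma^\dagger+AA^\dagger\sigma^\dagger\sigma\big).
\end{align}
Substituting $\sigma\sigma^\dagger=1-\sigma^\dagger\sigma$ gives Eq.~(\ref{Nj}).

At zero temperature $\cD\sigma_{x,y}=-\Gamma\sigma_{x,y}$ and $\cD\sigma_z=-\Gamma_b(1+\sigma_z)$. The first line of Eq.~(\ref{Q}) then gives
\begin{align}
&Q(\sigma_y,\sigma_y)=2\Gamma,\qquad Q(\sigma_z,\sigma_z)=2\Gamma_b(1+\sigma_z),\n\\
&Q(\sigma_y,\sigma_z)+Q(\sigma_z,\sigma_y)=2\Gamma_b\sigma_y .
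\end{align}
The variance of $u(0)\sigma_y+w(0)\sigma_z$ in $|c\rangle$ is $u(0)^2$. Together these give Eq.~(\ref{V}).

As a check on Eq.~(\ref{identity}), we recompute the signal of Sec.~V from it. We need
\begin{align}
Q(\sigma_x,\sigma_y)&=i(2\Gamma_\phi\sigma_z-\Gamma_b),\n\\
Q(\sigma_x,\sigma_z)&=\Gamma_b(\sigma_x-i\sigma_y).
\end{align}
The identity gives
\begin{equation}
\partial\mu=-2\!\int\! fzu\,dt+\frac{\Gamma_b}\Gamma\!\int\! f[u(1+z)+wy]\,dt .
\end{equation}
By Eqs.~(\ref{bloch}) and (\ref{uw}), the last integrand is $\frac12\frac d{dt}[w(1+z)]$. Its integral vanishes because $w(T)=0$ and $z(0)=-1$. We recover Eq.~(\ref{dmu}) at arbitrary saturation.

\section{Fluctuations for pulsed inputs}

Before the limit $\epsilon\to0$, the Heisenberg equations at $\chi=1$ are
\begin{equation}
\dot X=-m\sum_j\sigma_{y,j},\qquad\dot P=-\tfrac12\epsilon^2m\sum_j\sigma_{x,j}.
\end{equation}
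The right-hand sides are bounded. At fixed $N$ and $s$ the moments of $X$ and $P$ therefore stay bounded as $\epsilon\to0$, and the term omitted from Eq.~(\ref{qnd}) has an effect of order $\epsilon^2$.

In Eq.~(\ref{varp}) there is no cross term between $X$ and $\sum_jO_{0,j}(P)$. The squeezed vacuum has a real wave function $\psi(P)$ and $X=i\,d/dP$, so $\av X=0$ initially and
\begin{equation}
\av{X\mu(P)+\mu(P)X}=i\int\frac{d}{dP}(\mu\psi^2)\,dP=0 .
\end{equation}
The other terms follow from the independence of the molecules at fixed $P$.

It remains to estimate the averages over $P$. The one-molecule propagator is a contraction in operator norm, and its generator is affine in $P$. Each derivative with respect to $P$ inserts a bounded operator under a time integral. Hence $\mu$, $\partial\mu$ and $V$ are smooth, with derivatives bounded by polynomials in $P$ that do not depend on $N$. For $\mu$ the second derivative is uniformly bounded. Since $P$ has zero mean,
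\begin{equation}
\overline{\partial\mu}=\partial\mu(0)+O(s^2),\qquad\overline V=V(0)+O(s^2).
\end{equation}

At nonzero $P$ the Bloch equations, with $x=\av{\sigma_x}$, are
\begin{align}
\dot x&=-\Gamma x-2mPz,\qquad\dot y=-\Gamma y-2fz,\n\\
\dot z&=2fy+2mPx-\Gamma_b(1+z).
\end{align}
These equations and their initial conditions are invariant under $(P,x)\to(-P,-x)$. Thus $y$ and $\mu$ are even in $P$, and $\mu(P)-\mu(0)=O(P^2)$. The variance of $\mu$ is then $O(s^4)$, which establishes Eq.~(\ref{Fp}).

The limits in Sec.~V are taken in this order: first $\epsilon\to0$, then $N\to\infty$ with $s^2=N^{-2/3}$, and last any limit of weak excitation or sharp pulse edges.

\end{document}
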